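\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Ga}{\Gamma}
\newcommand{\hb}{\mathrm H_{\mathrm b}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Bounded acyclicity is not a commensurability invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that bounded acyclicity does not pass to subgroups of finite index, which settles a problem of Campagnolo, Fournier-Facio, Lodha and Moraschini. For every $k\geq1$ we construct a group $G$ of type $F_\infty$ with $\hb^n(G;\RR)=0$ for all $n\geq1$, and a subgroup $H$ of index two with $\hb^2(H;\RR)\cong\RR^k$. These are Thompson-like groups of symmetries of a planar real tree, and we compute their bounded cohomology in all degrees.
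\end{abstract}

\maketitle

\section{Introduction}

The \emph{bounded cohomology} of groups goes back to Johnson \cite{Johnson} and Gromov \cite{Gromov}. It vanishes in positive degrees for amenable groups. At the other extreme, Monod and Zhou \cite{MZ} recently proved that for a non-abelian free group it is infinite dimensional in every degree at least two.

A group $\Ga$ is \emph{boundedly acyclic} if $\hb^n(\Ga;\RR)=0$ for all $n\geq1$. The first non-amenable example, the group of compactly supported homeomorphisms of $\RR^n$, is due to Matsumoto and Morita \cite{MatMo}. It was followed by mitotic groups \cite{Loeh}, binate groups \cite{FLM}, lamplighter groups and Thompson's group $F$ \cite{Monod_lamp}, and groups with commuting cyclic conjugates \cite{CFLM1}. Such groups can replace amenable stabilizers in computations, as in the work of Monod and Nariman on homeomorphism groups \cite{MN}.

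\bigskip

A group with a boundedly acyclic subgroup of finite index is itself boundedly acyclic, because the restriction map is injective. The converse is the content of the following problem of Campagnolo, Fournier-Facio, Lodha and Moraschini \cite[Problem 4.4]{CFLM2}: \emph{is bounded acyclicity invariant under commensurability?}

The criteria of \cite{Monod_lamp} and \cite{CFLM1} give vanishing for all separable dual coefficients. By induction of coefficients this stronger property passes to subgroups of finite index, so it cannot hold in a counterexample. Our main result answers the problem in the negative, already for index two and for groups of type $F_\infty$ (which are in particular finitely presented).

\begin{thm}\label{thm:main}
For every $k\geq1$ there exist a group $G$ of type $F_\infty$ and a subgroup $H<G$ of index two such that:
\begin{enumerate}
\item $\hb^n(G;\RR)=0$ for all $n\geq1$.
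\item $\hb^2(H;\RR)\cong\RR^k$, and $\hb^n(H;\RR)=0$ for all other $n\geq1$.
\end{enumerate}
\end{thm}

Let $\RR_{\rm sgn}$ be the line on which $G$ acts by the non-trivial character of $G/H$. Since $\ell^\infty(G/H)=\RR\oplus\RR_{\rm sgn}$, induction of coefficients gives:

\begin{cor}
The group $G$ is boundedly acyclic, but $\hb^2(G;\RR_{\rm sgn})\cong\RR^k$. Thus bounded acyclicity does not imply vanishing for separable dual coefficients, even for one-dimensional ones.
\end{cor}

The circle comes close to giving an example. The bounded cohomology of $\mathrm{Homeo}_+(S^1)$ is the polynomial algebra on the bounded Euler class \cite{MN}. A reflection changes the sign of this class, but it fixes its square. We replace the circle by a planar tree with a dense set of branch points. The degree two classes then record how an arc turns at a branch point, a reflection again changes their sign, and there is nothing in higher degrees. The last assertion follows from a general computation, which we state separately.

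Let $D$ be a real tree and let $X\subset D$ be a non-empty subset which is closed under taking medians. A tuple $(v_0,\dots,v_n)$ of distinct points of $X$ is \emph{aligned} if they lie on an arc in this order. We write $X_n$ for the set of these tuples. An \emph{action on $(D,X)$} is an action by bijections of $D$ preserving $X$ and the betweenness relation. Given such an action of $\Ga$, let $J=X_2/\Ga$ and let $\theta\colon X_2\to J$ be the projection. Reversing triples induces an involution $j\mapsto\bar j$ of $J$, and we call $f\colon J\to\RR$ \emph{odd} if $f(\bar j)=-f(j)$.

\begin{thm}\label{thm:tree}
Let $\Ga'$ act on $(D,X)$ and let $\Ga$ be a normal subgroup of finite index, with $J$ and $\theta$ as above. Assume:
\begin{enumerate}
\item[(T1)] $J$ is finite and non-empty, and $\theta(x,v,y)$ depends only on $v$ and on the directions of $x$ and $y$ at $v$.
\item[(T2)] $\Ga$ is transitive on $X_0$ and $X_1$, and for $n\geq2$ the map
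\[
(v_0,\dots,v_n)\longmapsto\big(\theta(v_{i-1},v_i,v_{i+1})\big)_{0<i<n}
\]
induces a bijection $X_n/\Ga\to J^{n-1}$.
\item[(T3)] The stabilizer in $\Ga$ of every aligned tuple is boundedly acyclic.
\end{enumerate}
Then $\hb^2(\Ga';\RR)$ is isomorphic to the space of $\Ga'$-invariant odd functions on $J$, and $\hb^n(\Ga';\RR)=0$ for all other $n\geq1$.
\end{thm}

Several ingredients come from earlier work. Aligned chains were introduced by Bucher and Monod \cite{BM} to prove vanishing for highly transitive groups of automorphisms of simplicial trees. Groups acting on dendrites with a prescribed local action at the branch points are the kaleidoscopic groups of Duchesne, Monod and Wesolek \cite{DMW}, who already obtained bounded $2$-cocycles from the local action at the median of a triple. Thompson-like groups acting on dendrites were studied by Belk and Forrest \cite{BF} and by Tarocchi \cite{Tar}, and our proof of type $F_\infty$ follows the method of Brown \cite{Brown} and Stein \cite{Stein}. What has to be added is a piecewise linear structure in which every kind of turn occurs densely along every arc, and which still admits a mirror symmetry. We obtain it by branching at suitable non-triadic rational points of the line. The mirror symmetry is then induced by the translation $x\mapsto x+\half$.

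\subsection{Structure of the paper}
Section~\ref{sec:bc} recalls the facts on bounded cohomology that we need. Section~\ref{sec:aligned} contains the proof of Theorem~\ref{thm:tree}. In Section~\ref{sec:groups} we construct $G$ and $H$, and in Section~\ref{sec:proof} we prove Theorem~\ref{thm:main}.

\section{Bounded cohomology}\label{sec:bc}

All groups are discrete. For a Banach space $V$ with an isometric linear action of $\Ga$, the bounded cohomology $\hb^*(\Ga;V)$ is the cohomology of the complex of bounded equivariant maps $\Ga^{*+1}\to V$; see \cite{Monod_book}. We use three known results.

\begin{prop}[{\cite[Proposition 8.6.6]{Monod_book}}]\label{prop:coam}
If $N$ is normal in $\Ga$ and $\Ga/N$ is amenable, the restriction $\hb^*(\Ga;\RR)\to\hb^*(N;\RR)$ is injective.
\end{prop}

\begin{prop}[{\cite[Proposition 10.1.3]{Monod_book}}]\label{prop:shapiro}
For every subgroup $\Lambda<\Ga$ we have $\hb^*(\Ga;\ell^\infty(\Ga/\Lambda))\cong\hb^*(\Lambda;\RR)$.
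\end{prop}

\begin{thm}[\cite{CFLM1}]\label{thm:ccc}
Suppose that for every finitely generated subgroup $L$ of a group $K$ there is $t\in K$ such that $L$ commutes with $t^mLt^{-m}$ for all $m\geq1$. Then $K$ is boundedly acyclic.
\end{thm}

We also need the standard fact that acyclic resolutions compute bounded cohomology.

\begin{lemma}\label{lem:res}
Let $0\to\RR\to V^0\to V^1\to\cdots$ be an exact sequence of Banach $\Ga$-modules and bounded equivariant maps. If $\hb^q(\Ga;V^n)=0$ for all $q\geq1$ and $n\geq0$, then $\hb^*(\Ga;\RR)$ is the cohomology of the complex $(V^*)^\Ga$.
\end{lemma}

\begin{proof}
Let $Z^n$ be the kernel of $V^n\to V^{n+1}$. By the open mapping theorem, the sequence $0\to Z^n\to V^n\to Z^{n+1}\to0$ induces a short exact sequence of complexes of bounded cochains. For $n\geq1$ the long exact sequences give
\[
\hb^n(\Ga;Z^0)\cong\hb^1(\Ga;Z^{n-1})\cong\mathrm{coker}\big((V^{n-1})^\Ga\to(Z^n)^\Ga\big).\qedhere
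\]
\end{proof}

\section{Aligned cochains}\label{sec:aligned}

Let $(D,X)$ be as in the introduction. Omitting an entry of an aligned tuple gives an aligned tuple, so $\ell^\infty(X_*)$ is a complex for the usual coboundary $\delta$. The involution
\[
(\rho f)(v_0,\dots,v_n)=(-1)^{n(n+1)/2}f(v_n,\dots,v_0)
\]
commutes with $\delta$. Let $C^n\subset\ell^\infty(X_n)$ be its fixed space. The next lemma adapts the aligned resolution of \cite{BM} to real trees.

\begin{lemma}\label{lem:exact}
The sequence $0\to\RR\to C^0\to C^1\to\cdots$ is exact.
\end{lemma}

\begin{proof}
For $V\subset X$, let $\cA(V)$ be the simplicial complex whose simplices are the finite subsets of $V$ lying on an arc. Then $C^*$ is the complex of bounded oriented cochains of $\cA(X)$.

If $V$ is finite, non-empty and closed under medians, then $\cA(V)$ is contractible. Indeed, $V$ is the vertex set of a finite tree. The link in $\cA(V)$ of a leaf of this tree is a cone, whose apex is the neighbour of the leaf, so we may remove the leaf and argue by induction.

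Fix $o\in X$. For a simplex $\sigma$, let $m(\sigma)\in X$ be the projection of $o$ to the arc spanned by $\sigma$, and put $V(\sigma)=\sigma\cup\{o,m(\sigma)\}$. This set is closed under medians, and $V(\sigma')\subset V(\sigma)$ for every face $\sigma'$ of $\sigma$. We define a contraction $h$ of the augmented chain complex of $\cA(X)$ inductively, starting with $h(1)=o$. For an $n$-simplex $\sigma$, the chain $\sigma-h\partial\sigma$ is a cycle in $\cA(V(\sigma))$, and we let $h\sigma$ be a filling of minimal $\ell^1$-norm in that complex. There are only finitely many complexes on at most $n+3$ vertices, so $h$ is bounded in each degree. Its dual is a contraction of the sequence in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
The group $\Ga'$ has finitely many orbits on $X_n$, and its stabilizers are boundedly acyclic by (T3) and Proposition~\ref{prop:coam}. By Proposition~\ref{prop:shapiro}, the module $\ell^\infty(X_n)$ has vanishing bounded cohomology in positive degrees, and so does its direct summand $C^n$. By Lemmas~\ref{lem:res} and \ref{lem:exact}, $\hb^*(\Ga';\RR)$ is the cohomology of $(C^*)^{\Ga'}$. This complex is the fixed part of
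\[
E^*=\ell^\infty(X_*)^\Ga
\]
under the finite group $\langle\rho\rangle\times\Ga'/\Ga$. It therefore suffices to compute $\mathrm H^*(E)$ and to take invariants.

By (T2) we have $E^0=E^1=\RR$, and $E^n$ is the space of functions on $J^{n-1}$ for $n\geq2$. The map $E^0\to E^1$ is zero, and $E^1\to E^2$ is the inclusion of the constants. Let $n\geq2$ and consider a tuple $(v_0,\dots,v_{n+1})$ with word $(j_1,\dots,j_n)$. By (T1), omitting $v_i$ deletes the letter $j_i$ if $1\leq i\leq n$. Omitting $v_0$ deletes $j_1$, and omitting $v_{n+1}$ deletes $j_n$. The first two terms of the coboundary cancel, and so do the last two. Hence for $f\in E^n$
\[
\delta f(j_1,\dots,j_n)=\sum_{i=2}^{n-1}(-1)^if(j_1,\dots,\widehat{j_i},\dots,j_n).
\]
For $n=2$ this is zero. For $n=3$ it reads $\delta f(j_1,j_2,j_3)=f(j_1,j_3)$, so $\delta$ is injective on $E^3$. For $n\geq4$, fix $*\in J$ and define $hf\in E^{n-1}$ by
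\[
hf(j_1,\dots,j_{n-2})=f(j_1,*,j_2,\dots,j_{n-2}).
\]
Then $\delta f(j_1,*,j_2,\dots,j_{n-1})=(f-\delta hf)(j_1,\dots,j_{n-1})$, so every cocycle in $E^n$ is a coboundary.

The only non-zero cohomology of $E$ in positive degree is thus $\mathrm H^2(E)=\RR^J/\RR$. On $\RR^J$ we have $\rho f(j)=-f(\bar j)$, so the $\rho$-invariant part of $\mathrm H^2(E)$ is the space of odd functions. The theorem follows.
\end{proof}

\section{The groups}\label{sec:groups}

Fix $k\geq1$ and put $d=2k+1$. From now on $J$ denotes the set of non-zero elements of $\ZZ/d$, which we represent by $\pm1,\dots,\pm k$. It will turn out to be the set of orbits of aligned triples.

\subsection{The marked line}
Let $A=\ZZ[\frac13]$, and let $\Aff$ be the group of maps $f(x)=\lambda x+b$ with $\lambda\in\pm3^\ZZ$ and $b\in\half A$. Let $s(f)$ be the sign of $\lambda$, and let $\deg f$ be the class of $b$ in $(\half A)/A=\ZZ/2$. Both are homomorphisms.

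A \emph{PL map} is a homeomorphism between intervals which is piecewise in $\Aff$, with a locally finite set of breakpoints, all in $\half A$. If the pieces $\lambda x+b$ and $\lambda'x+b'$ meet at $x_0\in\half A$, then
\begin{equation}\label{eq:deg}
b-b'=(\lambda'-\lambda)x_0\in A.
\end{equation}
So a PL map has a well-defined degree, which is additive under composition. PL maps of degree $0$ preserve $A$.

\begin{lemma}\label{lem:int}
Any two non-degenerate compact intervals with endpoints in $A$ are related by an increasing PL map of degree $0$.
\end{lemma}

\begin{proof}
After translating and rescaling, it suffices to map $[0,n]$ onto $[0,n+1]$ for an integer $n\geq1$. Use the identity on $[0,n-\half]$ and $x\mapsto3x-2n+1$ on $[n-\half,n]$.
\end{proof}

For $1\leq j\leq k$ put
\[
p_j=\frac1{2(3^j+1)},\qquad p_{-j}=-p_j .
\]
For $j\in J$ let $M_j=3^\ZZ p_j+A$. The points of $M_j$ are the \emph{marked points of type $j$}.

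\begin{lemma}\label{lem:marked}
\begin{enumerate}
\item The sets $M_j$ are dense, pairwise disjoint and disjoint from $\half A$. For $f\in\Aff$ we have $f(M_j)=M_{j'}$ with $j'=s(f)(-1)^{\deg f}j$.
\item There are PL maps $\varphi_j^\pm$ of degree $0$, defined for large $u$, such that $\varphi_j^-(u)$ increases to $p_j$ and $\varphi_j^+(u)$ decreases to $p_j$ as $u\to\infty$, such that $\varphi_{-j}^\pm=-\varphi_j^\mp$, and such that the following holds. If $f\in\Aff$ is increasing and $f(p_j)=p_{j'}$, then
\[
f\varphi_j^\pm(u)=\varphi_{j'}^\pm(u+\tau)\qquad(u\gg0)
\]
for some $\tau\in\half\ZZ$ with $2\tau\equiv\deg f \pmod 2$. Conversely, for each $j\in J$ and $\tau\in\half\ZZ$ there is such an $f$, with $j'=(-1)^{2\tau}j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $1\leq j\leq k$. The affine map with slope $\lambda\in\pm3^\ZZ$ that fixes $p_j$ lies in $\Aff$ if and only if $\lambda\equiv1$ modulo $3^j+1$. Write $\lambda=\pm3^m(-3^j)^n$ with $0\leq m<j$. Then $\lambda\equiv\pm3^m$, so the condition says that $\lambda$ is a power of $-3^j$. The stabilizer of $p_j$ in $\Aff$ is therefore generated by
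\[
g_j(x)=-3^{-j}x+\half3^{-j},
\]
which has sign $-1$ and degree $1$.

The set $M_j$ is the orbit of $p_j$ under the kernel of $(s,\deg)$. The quotient of $\Aff$ by this kernel is abelian and is generated by $g_j$ and $x\mapsto-x$. This gives the formula for $f(M_{\pm j})$. No element of sign $-1$ and degree $0$ fixes $p_j$, so $M_j\neq M_{-j}$. The elements of $M_{\pm j}$ have order $2(3^j+1)$ in $\QQ/A$, and (1) follows.

For (2), pick $a\in A$ with $a>p_j$. By Lemma~\ref{lem:int} there is a decreasing PL map $\varphi_j^+\colon[0,1]\to[g_j^2a,a]$ of degree $0$. Extend it by $\varphi_j^+(u+1)=g_j^2\varphi_j^+(u)$, and put $\varphi_j^-(u)=g_j\varphi_j^+(u-\half)$, which also has degree $0$. Then $g_j\varphi_j^\pm(u)=\varphi_j^\mp(u+\half)$. Define $\varphi_{-j}^\pm=-\varphi_j^\mp$. The increasing elements of $\Aff$ which send $p_j$ to some $p_{j'}$ are the maps $(-1)^ng_j^n$ with $n\in\ZZ$, and they satisfy the formula with $\tau=n/2$. Negative indices follow by conjugating with $x\mapsto-x$.
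\end{proof}

In particular, PL maps preserve the set of marked points and are affine near each of them.

\subsection{The tree}
Start with a copy of $\RR$, the \emph{base line}. At each of its marked points attach $d-2$ new copies of $\RR$, called \emph{hairs}, by their ends $+\infty$. Do the same at the marked points of each hair, and so on. Let $D$ be the union of all these \emph{lines}. If each line is metrized as an open interval of length one, then $D$ is a real tree, and every compact arc is a finite union of subarcs of lines. We write $\iota_\ell\colon\RR\to D$ for the coordinate of the line $\ell$.

Let $X$ be the set of branch points of $D$, that is, of marked points of lines. It is closed under medians. The ends $-\infty$ of the hairs and the two ends of the base line are called \emph{tips}; they are not points of $D$. At a tip $\omega$ of $\ell$ we use the germ at $u=+\infty$ of $\psi_\omega(u)=\iota_\ell(\pm u)$, with the sign for which $\psi_\omega(u)$ tends to $\omega$.

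Let $v=\iota_\ell(x)$ with $x\in M_j$. We label the $d$ directions at $v$ by $\ZZ/d$. The decreasing direction of $\ell$ gets the label $0$, the increasing direction gets the label $j$, and the hairs get the remaining labels. Choose an increasing $h_v\in\Aff$ of degree $0$ with $h_v(p_j)=x$. We parametrize the germs of the directions at $v$, for $u\gg0$, by
\[
\psi_{v,0}=\iota_\ell h_v\varphi_j^-,\qquad
\psi_{v,j}=\iota_\ell h_v\varphi_j^+,\qquad
\psi_{v,i}=\iota_{\ell'}\ \text{ for the hair $\ell'$ with label $i$.}
\]
An oriented arc which reaches $v$ through the direction $a$ and leaves through the direction $b$ makes the \emph{turn} $b-a\in J$ at $v$. For $a\neq b$ we define $\kappa_{v,a,b}$ on a neighbourhood of $p_{b-a}$ by
\[
p_{b-a}\mapsto v,\qquad
\varphi_{b-a}^-(u)\mapsto\psi_{v,a}(u),\qquad
\varphi_{b-a}^+(u)\mapsto\psi_{v,b}(u).
\]

\begin{defi}
A \emph{chart of degree $\eps$} is an injective map from an open interval to $D$ which locally has the form $\iota_\ell\circ f$ or $\kappa_{v,a,b}\circ f$, with $f$ a PL map of degree $\eps$.
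\end{defi}

We have $\kappa_{v,b,a}(-y)=\kappa_{v,a,b}(y)$ and $\kappa_{v,0,j}=\iota_\ell h_v$. Moreover, away from $p_{b-a}$ the map $\kappa_{v,a,b}$ is a line coordinate composed with a PL map of degree $0$. It follows that two charts with the same image differ by a PL map, whose degree is the difference of their degrees. The points which a chart sends to branch points are exactly the marked points of its domain.

An \emph{edge} is an open arc each of whose two extremities is a tip or a branch point. At each extremity it contains one of the germs $\psi_\omega$ or $\psi_{v,i}$.

\begin{lemma}\label{lem:edge}
Let $e$ be an edge with germs $\psi',\psi$ at its extremities. There is a chart $c\colon\RR\to e$ of degree $0$, onto $e$, with $c(-u)=\psi'(u)$ and $c(u)=\psi(u)$ for $u\gg0$.
\end{lemma}

\begin{proof}
Let $N$ be a large integer. The arc from $\psi'(N)$ to $\psi(N)$ is covered by finitely many charts of degree $0$. Subdivide it at points with coordinate in $A$, so that each piece lies in one of these charts. By Lemma~\ref{lem:int}, the pieces can be reparametrized by consecutive subintervals of $[-N,N]$ with endpoints in $A$.
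\end{proof}

We call such a $c$ a \emph{normal chart} of $e$.

\subsection{Admissible maps}
A \emph{finite subtree} is the union $T$ of the arcs joining a finite set of at least two tips, such that at every branch point of $T$ either two or all $d$ directions meet $T$. Points of the second kind are the \emph{nodes} of $T$.

\begin{defi}
Let each of $S,S'$ be $D$, a finite subtree or an edge. A bijection $f\colon S\to S'$ is \emph{admissible of degree $\eps$} if $f$ and $f^{-1}$ carry charts of degree $\eta$ to charts of degree $\eta+\eps$, and carry each tip germ $u\mapsto\psi_\omega(u)$ to a germ $u\mapsto\psi_{\omega'}(u+\tau)$ with $\tau\in\half\ZZ$.
\end{defi}

Admissible maps preserve betweenness and branch points. At a tip we necessarily have $2\tau\equiv\eps$.

\begin{lemma}\label{lem:local}
Let $f\colon S\to S'$ be admissible of degree $\eps$ and let $v\in S$ be a branch point. There are a unique $\tau\in\half\ZZ$ with $2\tau\equiv\eps$ and a unique permutation $\sigma(i)=(-1)^\eps i+r$ of $\ZZ/d$ such that
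\begin{equation}\label{eq:local}
f\psi_{v,a}(u)=\psi_{f(v),\sigma(a)}(u+\tau)\qquad(u\gg0)
\end{equation}
for all directions $a$ of $S$ at $v$. Conversely, if a map $f$ sends $v$ to a branch point and satisfies \eqref{eq:local} for such a pair $(\tau,\sigma)$, then $f\kappa_{v,a,b}$ is a chart of degree $\eps$ near $p_{b-a}$ for all directions $a\neq b$ of $S$.
\end{lemma}

\begin{proof}
Let $f$ send the directions $a\neq b$ to $a',b'$. Near $p_{b-a}$ we have $f\kappa_{v,a,b}=\kappa_{f(v),a',b'}\circ h$, where $h\in\Aff$ is increasing, has degree $\eps$ and sends $p_{b-a}$ to $p_{b'-a'}$. By Lemma~\ref{lem:marked}, $b'-a'=(-1)^\eps(b-a)$, and \eqref{eq:local} holds for $a$ and $b$ with a common $\tau$. Since one direction determines $\tau$, all pairs give the same value. The converse follows from the last sentence of Lemma~\ref{lem:marked}(2).
\end{proof}

We call $(\tau,\sigma)$ the \emph{local form} of $f$ at $v$.

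A \emph{ray} is a chart $c\colon\RR\to D$ of degree $0$ onto an edge from a tip $\omega$ to a branch point $v$, its \emph{root}, such that for $u\gg0$
\[
c(u)=\psi_{v,i}(u),\qquad c(-u)=\psi_\omega(u+n)
\]
for some direction $i$ and some $n\in\ZZ$. The coordinate of a hair is a ray, and we let $R_0$ be the set of all these coordinates. The admissible bijections of $D$ act on rays by $(g\cdot c)(u)=g(c(u-\tau))$, where $(\tau,\sigma)$ is the local form of $g$ at the root of $c$.

\begin{defi}
The group $G$ consists of the admissible bijections $g$ of $D$ for which the symmetric difference $gR_0\triangle R_0$ is finite. The subgroup $H$ is the kernel of $\deg\colon G\to\ZZ/2$.
\end{defi}

To produce elements of $G$ we use the following notion. Let $T$ be a finite subtree. For each branch point $v\in T$ and each direction at $v$ which is not in $T$, choose a ray rooted at $v$ in that direction. Do the same at the branch points of the chosen rays, for the directions not along those rays, and so on. The resulting set $R$ of disjoint rays is a \emph{ruling} of $T$ if these rays cover $D\setminus T$ and $R\triangle R_0$ is finite. For example, $R_0$ is a ruling of the base line.

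Every finite subtree $T$ has a ruling. Indeed, let $T_1\supset T$ be a connected finite union of lines which contains the base line. In a direction that meets $T_1$, choose a ray inside $T_1$, using Lemma~\ref{lem:edge}. Each such choice uses up a tip of $T_1$, and finitely many of them exhaust $T_1\setminus T$. Every other direction that arises is a hair, and there we choose its coordinate.

\begin{lemma}\label{lem:ext}
Let $R,R'$ be rulings of finite subtrees $T,T'$. Every admissible map $f\colon T\to T'$ extends to a unique $g\in G$ with $gR=R'$, and $\deg g=\deg f$.
\end{lemma}

\begin{proof}
Let $c\in R$ be rooted at $v\in T$ in the direction $i$, and let $(\tau,\sigma)$ be the local form of $f$ at $v$. Let $c'\in R'$ be the ray rooted at $f(v)$ in the direction $\sigma(i)$. We are forced to put $g(c(u))=c'(u+\tau)$. This map from one edge to another is admissible of degree $\deg f$, so it has a local form at each branch point of $c$, and we can continue inductively. The result is a bijection $g$ of $D$, whose inverse is obtained from $f^{-1}$ in the same way.

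Near a point that is not a branch point, every arc lies in $T$ or in one ray of $R$. The same is true near a tip, since $R\triangle R_0$ is finite. At a branch point, \eqref{eq:local} holds in all $d$ directions by construction. By Lemma~\ref{lem:local}, $g$ is admissible. Finally $gR=R'$ implies that $gR_0\triangle R_0$ is finite.
\end{proof}

Translation by $\half$ is an admissible map of degree $1$ of the base line. By Lemma~\ref{lem:ext} it extends to an element of $G$, so $H$ has index two.

Let $T$ be a finite subtree and let $W\subset T$ be a finite set of branch points containing the nodes. We regard $(T,W)$ as a finite simplicial tree, whose vertices are the points of $W$ and the tips of $T$.

\begin{cor}\label{cor:comb}
Let $(T,W)\to(T',W')$ be an isomorphism of simplicial trees which, at each point of $W$, changes the labels of the directions by a translation of $\ZZ/d$. For any rulings $R,R'$ of $T,T'$, it is induced by an element $g\in H$ with $gT=T'$ and $gR=R'$.
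\end{cor}

\begin{proof}
Identify corresponding edges by means of normal charts. By Lemma~\ref{lem:local}, with $\tau=0$, this defines an admissible map $T\to T'$ of degree $0$. Now apply Lemma~\ref{lem:ext}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first check the hypotheses of Theorem~\ref{thm:tree} for $\Ga=H$, and then prove that $H$ has type $F_\infty$.

\subsection{Orbits and stabilizers}

\begin{lemma}\label{lem:orbits}
Two aligned tuples $(v_0,\dots,v_n)$ and $(v_0',\dots,v_n')$ lie in the same $H$-orbit if and only if they make the same turns at the interior points $v_i,v_i'$, $0<i<n$. Every sequence of turns occurs. The elements of $G\setminus H$ change the signs of all turns.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, an element of degree $\eps$ multiplies turns by $(-1)^\eps$. Every sequence occurs on the base line, because the sets $M_j$ are dense. Given two tuples with the same turns, extend each to an arc joining two tips which makes the turn $1$ at the first and last point of the tuple. Corollary~\ref{cor:comb} applies to these two arcs.
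\end{proof}

\begin{lemma}\label{lem:stab}
The stabilizer in $H$ of an aligned tuple $(v_0,\dots,v_n)$ is boundedly acyclic.
\end{lemma}

\begin{proof}
The local forms at the points $v_i$ define a homomorphism from the stabilizer to $(\ZZ\times\ZZ/d)^{n+1}$. By Proposition~\ref{prop:coam} it suffices to show that its kernel $K$ satisfies the hypothesis of Theorem~\ref{thm:ccc}. Let $L<K$ be generated by a finite set $\Sigma$.

Let $v$ be one of the $v_i$ and let $a$ be a direction at $v$. For $C$ large, the arc $\alpha=\psi_{v,a}((C,\infty))$ lies in a line and is fixed pointwise by $\Sigma$. The \emph{collar} of $\alpha$ is the union of $\alpha$, of the hairs attached to it, of the hairs attached to those, and so on. Only finitely many $c\in R_0$ are sent outside $R_0$ by an element of $\Sigma$. After increasing $C$, none of them is a hair attached in forming the collar. Then each $g\in\Sigma$ fixes the collar pointwise. Indeed, if $g$ fixes an open arc pointwise, it has trivial local form at the branch points of that arc. For a hair $c$ of the collar attached there, $g\cdot c$ is an element of $R_0$ with the same root and direction, so $g\circ c=c$. The claim follows by induction. We take the arcs $\alpha$ so short that the collars are pairwise disjoint.

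Let $U$ be one of the finitely many components of $D\setminus\{v_0,\dots,v_n\}$. We choose an edge $e_U\subset U$ as follows. If $U$ has two boundary points, $e_U$ is the open arc between them. If $U$ has one boundary point $v$, the edge $e_U$ starts at $v$, follows $\alpha$ up to a branch point, and then follows a hair at that point to its tip. Let $\pi_U\colon U\to e_U$ be the nearest point projection. In both cases the part of $U$ outside the collars projects into a compact arc $I_U\subset e_U$. So $L$ is supported in
\[
S=\bigcup_U\pi_U^{-1}(I_U).
\]

Identify $e_U$ with $\RR$ by a normal chart, and let $I_U\subset[a,b]$ with $a<b$ in $A$. Lemma~\ref{lem:int} provides a compactly supported PL homeomorphism $f$ of $\RR$ of degree $0$ with $f(a)>b$. Then $f^m(I_U)\cap I_U=\emptyset$ for all $m\geq1$. Extend $f$ by the identity to an arc $T\supset e_U$ joining two tips, and then to an element $t_U\in H$ which preserves a ruling of $T$. By the construction in Lemma~\ref{lem:ext}, $t_U$ is the identity on all points whose projection to $T$ lies outside the support of $f$. Hence $t_U$ lies in $K$ and is supported in $U$, and $\pi_Ut_U=f\pi_U$.

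The element $t=\prod_Ut_U$ satisfies $t^mS\cap S=\emptyset$ for all $m\geq1$. Therefore $L$ commutes with $t^mLt^{-m}$.
\end{proof}

\subsection{Finiteness properties}
We use two results of Brown \cite{Brown}. The first is that the group $F_{3,4}$ of increasing piecewise linear homeomorphisms of $[0,4]$, with slopes in $3^\ZZ$ and finitely many breakpoints, all in $A$, has type $F_\infty$. The second is his criterion \cite[Corollary 3.3]{Brown}. Let a group act on a contractible complex $Z$ with cell stabilizers of type $F_\infty$, and let $Z$ be an increasing union of invariant subcomplexes $Z_h$, each with finitely many orbits of cells. If the connectivity of the pairs $(Z_h,Z_{h-1})$ tends to infinity, then the group has type $F_\infty$.

A \emph{state} is a pair $x=(T,R)$ consisting of a finite subtree and a ruling of it. Its \emph{height} is the number of nodes of $T$. The \emph{parent} of a branch point outside $T$ is the root of the ray of $R$ on which it lies. Let $Y$ be a finite set of branch points which contains no node of $T$ and is closed under taking parents. The \emph{expansion} $x_Y$ is the state obtained by deleting from $R$ the rays rooted in $Y$ and adding their images to $T$. It is \emph{elementary} if $Y\subset T$.

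We write $x\leq x_Y$. This defines an $H$-invariant partial order on the set $\cP$ of states. The states above $x$ correspond to the sets $Y$, ordered by inclusion. Let $Z$ be the subcomplex of the order complex $|\cP|$ whose simplices are the chains $x_0<\dots<x_m$ with $x_m$ an elementary expansion of $x_0$. Let $Z_h$ be the full subcomplex of $Z$ on the states of height at most $h$.

\begin{lemma}\label{lem:contr}
The complex $Z$ is contractible.
\end{lemma}

\begin{proof}
We first show that $\cP$ is directed, so that $|\cP|$ is contractible. Let $x=(T,R)$ and $x'=(T',R')$. Since $R\setminus R'$ is finite, $x$ has an expansion $(T'',R'')$ with $R''\subset R'$. The set $R'\setminus R''$ is finite, and $T''$ is the union of $T'$ and the rays in this set. Let $Y'$ be the set of their roots. As $T''$ is connected, $Y'$ is closed under taking parents with respect to $x'$. Each point of $Y'$ has at least three directions in $T''$, hence all $d$ of them. So $(T'',R'')=x'_{Y'}$.

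The rest is Stein's argument \cite{Stein}. Let $y$ be a non-elementary expansion of $x=(T,R)$. For $z=x_Y$ put $z_0=x_{Y\cap T}$. If $x<z<y$, then $z\geq z_0\leq y_0$, and both $z_0$ and $y_0$ lie in the open interval $(x,y)$. Thus $|(x,y)|$ is contractible \cite[1.5]{Quillen}. We build $|\cP|$ from $Z$ by attaching the complexes $|[x,y]|$ for such pairs, in increasing order of the difference of heights. Each of them is contractible and is attached along $|[x,y)|\cup|(x,y]|$, the suspension of $|(x,y)|$. So the homotopy type does not change.
\end{proof}

\begin{lemma}\label{lem:cells}
The group $H$ has finitely many orbits of simplices in each $Z_h$, and its simplex stabilizers have type $F_\infty$.
\end{lemma}

\begin{proof}
A simplex is given by a state $(T,R)$ and a chain of finite sets $Y_1\subset\dots\subset Y_m$ of branch points of $T$ which are not nodes. Let $W$ be the union of $Y_m$ and the nodes. In $Z_h$ we have $|W|\leq h$. So there are only finitely many possibilities for the simplicial tree $(T,W)$, together with its labels and the subsets $Y_i$. The first claim follows from Corollary~\ref{cor:comb}.

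Let $\Lambda$ be the subgroup of finite index of the stabilizer which fixes all vertices of $(T,W)$. Identify each edge of this tree with $\RR$ by a normal chart. By Lemmas~\ref{lem:local} and \ref{lem:ext}, $\Lambda$ is the group of families of increasing PL homeomorphisms of $\RR$ of degree $0$, one for each edge, with the following property: near each vertex $w$, all edges at $w$ are translated towards $w$ by the same integer $\tau_w$. Each $\tau_w$ is a homomorphism $\Lambda\to\ZZ$.

Let $\Lambda_0$ be the subgroup supported in the intervals $[-1,1]$. Conjugating by $x\mapsto2x+2$ and using \eqref{eq:deg}, we see that $\Lambda_0$ is a finite product of copies of $F_{3,4}$. For a vertex $w$ define $t_w\in\Lambda$ as follows. It is the identity on the edges not at $w$. On each edge at $w$, in the coordinate $u$ which increases towards $w$, it is given by
\[
t_w(u)=u\ \ (u\leq0),\qquad t_w(u)=3u\ \ (0\leq u\leq\half),\qquad t_w(u)=u+1\ \ (u\geq\half).
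\]
These elements commute with each other, and $t_w^{-1}\Lambda_0t_w\subset\Lambda_0$.

Enumerate the vertices as $w_1,\dots,w_r$ and put $\Lambda_i=\langle\Lambda_{i-1},t_{w_i}\rangle$. Then $t_{w_i}^{-1}\Lambda_{i-1}t_{w_i}\subset\Lambda_{i-1}$, while $\tau_{w_i}$ vanishes on $\Lambda_{i-1}$ and sends $t_{w_i}$ to $1$. Hence $\Lambda_i$ is an ascending HNN extension of $\Lambda_{i-1}$, and by induction it has type $F_\infty$. Finally $\Lambda_r=\Lambda$. Indeed, after multiplying an element of $\Lambda$ by powers of the $t_w$ we may assume that all $\tau_w$ vanish on it, and then a power of $\prod_wt_w$ conjugates it into $\Lambda_0$.
\end{proof}

\begin{lemma}\label{lem:links}
The connectivity of $(Z_h,Z_{h-1})$ tends to infinity with $h$.
\end{lemma}

\begin{proof}
The complex $Z_h$ is obtained from $Z_{h-1}$ by coning off the descending links of the states $y=(T,R)$ of height $h$. The descending link of $y$ is the order complex of the poset of states $x<y$ of which $y$ is an elementary expansion.

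For a node $v$ of $T$, let $\Delta_v$ be the set of all ways to choose $d-2$ edges of $T$ which join $v$ to a tip and contain no node, together with a parametrization of each of them as a ray. A state $x$ as above determines a non-empty set $Y$ of nodes, and an element of $\Delta_v$ for each $v\in Y$. Conversely, any such choice defines a state $x$: remove the chosen edges from $T$ and add the chosen rays to $R$. Expanding $x$ towards $y$ corresponds to forgetting some of the choices. So the descending link is the barycentric subdivision of the join of the discrete sets $\Delta_v$.

The nodes are the vertices of a simplicial tree with $h$ vertices. At least $h/2$ of them are adjacent to at most two other nodes, and for those $\Delta_v$ is non-empty by Lemma~\ref{lem:edge}. The descending link is therefore $(\lceil h/2\rceil-2)$-connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
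By Lemmas~\ref{lem:contr}, \ref{lem:cells} and \ref{lem:links} and Brown's criterion, $H$ has type $F_\infty$. Since $H$ has index two in $G$, so does $G$.

By Lemmas~\ref{lem:orbits} and \ref{lem:stab}, the action of $\Ga=H$ on $(D,X)$ satisfies (T1), (T2) and (T3). Here $X_2/H=J=(\ZZ/d)\setminus\{0\}$, the map $\theta$ is the turn at the middle point, and $\bar j=-j$. The odd functions on $J$ form a space of dimension $k$, so Theorem~\ref{thm:tree} with $\Ga'=H$ gives (2).

The elements of $G\setminus H$ act on $J$ by $j\mapsto-j$. An odd function which is invariant under this map is zero, so Theorem~\ref{thm:tree} with $\Ga'=G$ gives (1).
\end{proof}

\end{document}
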